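\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Elim}{Elim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A simple Hungarian method for the maximum degrees of minors of a generic partitioned polynomial matrix with $2\times2$ submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
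\maketitle

\begin{abstract}
We study block matrices $A(t)=(A_{\alpha\beta}x_{\alpha\beta}t^{d_{\alpha\beta}})$ of size $2\mu\times2\nu$, in which each $A_{\alpha\beta}$ is a $2\times2$ matrix over a field, each $d_{\alpha\beta}$ is an integer, and $t$ and the $x_{\alpha\beta}$ are indeterminates. Iwamasa proved that the maximum degrees of the minors of all orders can be computed combinatorially in $O(\mu\nu\min\{\mu,\nu\}^2)$ time. Most of his proof is spent on a procedure that repeatedly rewrites an augmenting path.

We give a short, self-contained proof in which the path is never rewritten. We run the Hungarian method with local changes of bases, break ties in favor of paths with few new blocks, and augment by taking a symmetric difference. The tie-breaking rule excludes the one pattern that would prevent us from diagonalizing the blocks of the new matching. The running time improves to $O(\mu\nu\min\{\mu,\nu\})$.
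\end{abstract}
\begin{quote}
{\bf Keywords:} Generic partitioned polynomial matrix, Degree of minor, Weighted Edmonds' problem, Hungarian method
\end{quote}

\section{Introduction}\label{sec:intro}
Weighted bipartite matching can be read as a question about determinants. Given a bipartite graph with integer weights $d_{ij}$, let $A(t)$ have the entry $x_{ij}t^{d_{ij}}$ for each edge $ij$ and zeros elsewhere, and put
\[
\delta_k(A(t)):=\max\{\deg_t\det B(t)\mid B(t)\text{ is a $k\times k$ submatrix of }A(t)\},
\]
where $\deg_t 0=-\infty$ and $\delta_0(A(t))=0$. Different matchings contribute different monomials, so $\delta_k(A(t))$ is the largest weight of a matching with $k$ edges. The Hungarian method~\cite{Kuhn} finds all these values in cubic time~\cite{EK,Tomizawa}, and Egerv\'ary's theorem~\cite{Egervary} certifies them.

For a general matrix that is linear in the variables $x$, computing the $\delta_k$ is known as \emph{weighted Edmonds' problem}~\cite{Edmonds,Hirai}. This paper concerns the case of a \emph{$(2\times2)$-type generic partitioned polynomial matrix}
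\begin{equation}\label{eq:A}
A(t)=\bigl(A_{\alpha\beta}\,x_{\alpha\beta}\,t^{d_{\alpha\beta}}\bigr)_{\alpha=1,\dots,\mu;\ \beta=1,\dots,\nu},
\end{equation}
where $A_{\alpha\beta}\in\F^{2\times2}$ for an arbitrary field $\F$, the $d_{\alpha\beta}$ are integers, and the $x_{\alpha\beta}$ are distinct variables. Now four entries share a variable, and the terms of two matchings may cancel. Iwamasa~\cite[Theorem~1.1]{Iwamasa} showed that all the $\delta_k$ can nevertheless be computed by a combinatorial algorithm in $O(\mu\nu\min\{\mu,\nu\}^2)$ time. We give a simpler proof of his theorem, with a better bound. As in~\cite{Iwamasa}, arithmetic operations and comparisons take unit time.

\begin{theorem}\label{thm:main}
For a matrix $A(t)$ of the form~\eqref{eq:A}, the values $\delta_k(A(t))$ for all $k=0,1,\dots,\min\{2\mu,2\nu\}$ can be computed by a combinatorial algorithm in $O(\mu\nu\min\{\mu,\nu\})$ total time.
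\end{theorem}

The framework is that of~\cite{Iwamasa}. We choose a basis of $\F^2$ for every row block and column block, and keep a matching among the nonzero entries together with a potential. The blocks used by the matching are kept diagonal, which helps to rule out cancellation. The difficulty is to recover this form after an augmentation. In~\cite{Iwamasa} an arbitrary augmenting path is shortened and rerouted step by step, with the bases and the matching repaired at each step. The resulting case analysis fills Sections~4--8 of that paper.

We replace that analysis by two observations. First, the blocks of a matching can be diagonalized by two sweeps of Gaussian elimination, apart from an easy case for cycles, unless they contain a specific pattern of nonzero entries. We call this pattern an \emph{obstruction}. Second, if every currently unused block is made infinitesimally lighter during the search, then the augmented matching contains no obstruction. The proofs use only elementary facts about matchings and determinants.

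\paragraph{Related work.}
Partitioned matrices were introduced by Ito, Iwata, and Murota~\cite{IIM}. For the $(2\times2)$-type, Iwata and Murota~\cite{IM} proved a minimax formula for the rank, which implies that the rank equals the noncommutative rank. Hirai and Iwamasa~\cite{HI} then gave a combinatorial $O((\mu\nu)^2\min\{\mu,\nu\})$-time rank algorithm. Hirai and Ikeda~\cite{HIk} solved the weighted problem in strongly polynomial time by cost scaling for the Dieudonn\'e determinant. The closest work after~\cite{Iwamasa} that we know of is by Hirai, Iwamasa, Oki, and Soma~\cite{HIOS}. Their Hungarian-type method gives a concise, modular variant of Iwamasa's algorithm. It calls the algorithm of~\cite{HI} as a subroutine, however, and so inherits its augmentation procedure and its cost. With all weights zero, Theorem~\ref{thm:main} also gives a simpler and faster rank algorithm.

Several of our ingredients are borrowed. The diagonal form and the propagation of bases along paths come from~\cite{HI,Iwamasa}. The auxiliary graph, the minimax formula, a condition on cycles, and the idea of doubling alternate blocks are adapted from~\cite{Iwamasa}, and our step (S3) corresponds to his step (P2). Alternating matching computations with eliminations is the principle of Murota's combinatorial relaxation~\cite{Murota}. Choosing an optimal augmenting path with few arcs is a classical device in weighted matroid intersection~\cite{Lawler,Frank}. Our contribution is the notion of obstruction and the two observations above.

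\paragraph{Organization.}
Section~\ref{sec:duality} sets up the optimality certificate and the operation by which bases are changed. Section~\ref{sec:path} defines obstructions, deduces Theorem~\ref{thm:main} from two statements about them, and proves the first by describing the search. Section~\ref{sec:reduce} proves the second.

\paragraph{Notations.}
Put $n:=\min\{\mu,\nu\}$. The row-block indices $\alpha$ and the column-block indices $\beta$ are called \emph{nodes}, and a pair $\alpha\beta$ is called a \emph{block}. A block is \emph{nonsingular} if $A_{\alpha\beta}$ is. Each node owns two \emph{vertices}, called \emph{rows} at $\alpha$ and \emph{columns} at $\beta$. For a vertex $v$, the other vertex of its node is $\bar v$.

A \emph{labeling} $\calV$ assigns a vector of $\F^2$ to every vertex so that the two vectors at each node form a basis. We use the same letter for a vertex and for its current vector. For a row $a$ at $\alpha$ and a column $b$ at $\beta$, write
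\[
\ip ab=\ip ba:=a^\top A_{\alpha\beta}\,b,\qquad d_{ab}=d_{ba}:=d_{\alpha\beta}.
\]
Let $\calG$ be the bipartite graph on the vertices in which $ab$ is an edge if and only if $\ip ab\ne0$. This edge \emph{lies in} the block $\alpha\beta$. The graph $\calG$ changes with the labeling. For an edge set $N$, we write $d(N)$ for its total weight and $V(N)$ for the set of its ends. For a function $p$ on the vertices, $p(X):=\sum_{v\in X}p(v)$.

\section{Duality theorem}\label{sec:duality}

\subsection{Matching concept}
Fix a labeling, and let $M$ be a matching of $\calG$ in the ordinary sense. A vertex is \emph{exposed} if $M$ does not cover it. A block is \emph{used} if it contains an edge of $M$, and \emph{doubled} if it contains two. Let $\calG_M$ be the subgraph of $\calG$ formed by all edges in used blocks.

If we identify the two vertices of each node, $M$ becomes a bipartite multigraph of maximum degree at most two. We call its nontrivial components the \emph{components of $M$}. Each is a path, a doubled block (a cycle of length two), or a \emph{long cycle} (of even length at least four). Taking alternate edges splits a long cycle into two \emph{halves}. We say that $M$ is \emph{reduced} if the following conditions hold.
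\begin{description}
\item[{\rm (Diag)}] No two edges of $\calG$ in the same used block share a vertex.
\item[{\rm (Cycle)}] If $C_1,C_2$ are the halves of a long cycle, in either order, and all blocks of $C_1$ are nonsingular, then $d(C_1)<d(C_2)$.
\end{description}

\begin{lemma}\label{lem:cycle}
If $M$ is reduced, then $\calG_M$ has maximum degree at most two, and every $M$-alternating cycle $Z$ in $\calG_M$ satisfies $d(Z\setminus M)<d(Z\cap M)$.
\end{lemma}
\begin{proof}
A node belongs to at most two used blocks, so the degree bound follows from (Diag). Also by (Diag), consecutive edges of $Z$ lie in different blocks. Hence $Z$ runs along a component of $M$ without turning back, and this component is a long cycle. Each of its blocks has one edge in $M$ and at most one edge outside $M$. So $Z$ goes round exactly once, $Z\cap M$ is one half $C_2$, and $Z\setminus M$ has one edge in each block of the other half $C_1$. Each block of $C_1$ thus has exactly two edges, which are disjoint, and is therefore nonsingular. By (Cycle), $d(Z\setminus M)=d(C_1)<d(C_2)=d(Z\cap M)$.
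\end{proof}

\subsection{Minimax formula}
A \emph{potential} is a function $p$ on the vertices such that every edge $ab$ of $\calG$ has nonnegative \emph{slack} $p(a)+p(b)-d_{ab}$. An edge of slack zero is \emph{tight}. A \emph{state of size $k$} is a triple $(\calV,M,p)$ of a labeling, a matching of $\calG$ with $k$ edges, and a potential, subject to the following conditions.
\begin{description}
\item[{\rm (Tight)}] All edges of $M$ are tight.
\item[{\rm (Min)}] Every exposed row minimizes $p$ among the rows, and every exposed column minimizes $p$ among the columns.
\end{description}
The state is \emph{reduced} if $M$ is. Let $p[k]$ be the sum of the $k$ largest values of $p$ on the rows and the $k$ largest values on the columns.

\begin{theorem}\label{thm:duality}
For every labeling, every reduced matching $M$ with $k$ edges and every potential $p$ satisfy
\[
d(M)\le\delta_k(A(t))\le p[k].
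\]
Both inequalities are equalities if $(\calV,M,p)$ is a state.
\end{theorem}
\begin{proof}
Let $\tilde A(t)$ be the matrix whose $(a,b)$ entry is $\ip ab\,x_{\alpha\beta}t^{d_{\alpha\beta}}$. It equals $SA(t)T$ for nonsingular matrices $S,T$ over $\F$, so it has the same $\delta_k$ as $A(t)$ by the Cauchy--Binet formula. The nonzero terms in the expansion of a minor of $\tilde A(t)$ of order $k$ correspond to matchings $N$ of $\calG$ with $k$ edges. The term of $N$ has degree $d(N)\le p(V(N))\le p[k]$. This gives the upper bound.

For the lower bound, take the minor on $V(M)$, and substitute $x_{\alpha\beta}=1$ for used blocks and $x_{\alpha\beta}=0$ for the others. The surviving terms correspond to the matchings $N$ of $\calG_M$ with $V(N)=V(M)$. If $N\neq M$, then $N$ differs from $M$ by disjoint alternating cycles, and $d(N)<d(M)$ by Lemma~\ref{lem:cycle}. Hence the coefficient of $t^{d(M)}$ is nonzero.

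Finally, (Tight) and (Min) give $d(M)=p(V(M))=p[k]$.
\end{proof}

The algorithm will construct a reduced state of size $k$ for every $k\le\rank A(t)$. So both bounds are attained, which is a version of the minimax theorem of~\cite{Iwamasa}.

\subsection{Elimination}
All changes of the labeling are made by one operation. Let $uv$ be a tight edge, where $u$ may be a row or a column. The operation $\Elim(u,v)$ is
\[
\bar v\leftarrow\bar v-\lambda v,\qquad\text{where }\lambda:=\ip u{\bar v}/\ip uv .
\]
It changes only the vector at $\bar v$, and afterwards $\ip u{\bar v}=0$.

\begin{lemma}\label{lem:elim}
A potential $p$ remains a potential after $\Elim(u,v)$ at a tight edge $uv$.
\end{lemma}
\begin{proof}
We may assume $\lambda\ne0$. Then $u\bar v$ was an edge of the same weight as the tight edge $uv$, so $p(\bar v)\ge p(v)$. If the operation creates an edge $w\bar v$, then $wv$ is an edge, and $p(w)+p(\bar v)\ge p(w)+p(v)\ge d_{wv}=d_{w\bar v}$.
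\end{proof}

\section{Augmenting path}\label{sec:path}

\subsection{Obstruction and outline}\label{subsec:obstruction}
Orient a component of a matching $M$, and list its nodes in order as $\dots,\gamma_0,\gamma_1,\gamma_2,\dots$. For a long cycle or a doubled block, the list is periodic. Name the vertices of $\gamma_i$ as $y_i$ and $z_i$ so that the edges of $M$ in the component are $z_{i-1}y_i$. No vertex is named both $y$ and $z$. We write the entries of the block $\gamma_{i-1}\gamma_i$ as
\begin{equation}\label{eq:block}
\begin{pmatrix}m_i&f_i\\ g_i&o_i\end{pmatrix}
:=\begin{pmatrix}\ip{z_{i-1}}{y_i}&\ip{z_{i-1}}{z_i}\\ \ip{y_{i-1}}{y_i}&\ip{y_{i-1}}{z_i}\end{pmatrix}.
\end{equation}
Thus $m_i\ne0$, and (Diag) says that all $f_i$ and $g_i$ vanish. An \emph{obstruction} is a piece $\gamma_j,\dots,\gamma_{j+s+1}$ of the list, with $s\ge1$, such that
\begin{equation}\label{eq:obstruction}
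f_{j+1}\;o_{j+2}\cdots o_{j+s}\;g_{j+s+1}\ne0 .
\end{equation}
For $s=1$ there are no factors $o_i$. Reversing the orientation exchanges $y$ with $z$ and $f$ with $g$, so this notion does not depend on the orientation. On a path, the entries in~\eqref{eq:obstruction} give a second way to match the same vertices through the same blocks, and its term in the determinant may cancel that of $M$.

The algorithm alternates between two procedures.

\begin{theorem}\label{thm:search}
Given a reduced state of size $k<2n$, in $O(\mu\nu)$ time we can either certify $\rank A(t)\le k$ or find a state of size $k+1$ whose matching has no obstruction.
\end{theorem}

\begin{theorem}\label{thm:reduce}
Given a state whose matching has no obstruction, in $O(\mu+\nu)$ time we can find a reduced state of the same size.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standard bases, the empty matching, and the potential equal to $0$ on rows and to $\max_{\alpha,\beta}d_{\alpha\beta}$ on columns form a reduced state of size $0$. Apply Theorems~\ref{thm:search} and~\ref{thm:reduce} alternately. Each reduced state of size $k$ gives $\delta_k(A(t))=d(M)$ by Theorem~\ref{thm:duality}. Once $\rank A(t)\le k$ is certified, all later values are $-\infty$. There are at most $2n$ rounds, and each takes $O(\mu\nu)$ time.
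\end{proof}

The rest of this section proves Theorem~\ref{thm:search}.

\subsection{Finding an augmenting path}\label{subsec:search}
Let $(\calV,M,p)$ be a reduced state of size $k<2n$. Call the blocks used by $M$, and all edges in them, \emph{old}. Call the other blocks and edges \emph{new}. We lower the weight of every new block by a positive infinitesimal $\eps$. Formally, a number $r+r'\eps$ is a pair $(r,r')$ of integers, and pairs are compared lexicographically. The triple $(\calV,M,p)$ is still a state for the lowered weights. Until the end of this section, ``potential'', ``slack'' and ``tight'' refer to these weights. They are constant on each block, so Lemma~\ref{lem:elim} applies.

We grow an alternating forest $\calF$, which initially consists of the exposed columns as roots. The following steps are repeated.
\begin{description}
\item[{\rm (S1)}] If no edge of $\calG$ joins a column in $\calF$ to a row outside $\calF$, report $\rank A(t)\le k$ and stop. Otherwise take such an edge $ba$ of minimum slack $\theta$, where $a$ is the row. Increase $p$ by $\theta$ on the rows in $\calF$, and decrease it by $\theta$ on the columns in $\calF$. Then add $a$ and $ba$ to $\calF$.
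\item[{\rm (S2)}] If $a$ is exposed, let $P$ be the path in $\calF$ from a root to $a$. Output $M^*:=M\mathbin{\triangle}P$ and stop.
\item[{\rm (S3)}] Otherwise let $ac$ be the edge of $M$ at $a$. If its block is doubled, perform $\Elim(b,a)$ and then $\Elim(\bar a,\bar c)$. In either case, add $c$ and $ac$ to $\calF$.
\end{description}
Without the two eliminations, this is the usual Hungarian search.

\begin{lemma}\label{lem:invariant}
The following hold at the start of each iteration and when the search stops.
\begin{description}
\item[{\rm (I1)}] $(\calV,M,p)$ is a state, and the graph $\calG_M$ is the same as at the beginning. In particular, $M$ is reduced.
\item[{\rm (I2)}] All edges of $\calF$ are tight edges of $\calG$, and each edge of $M$ either belongs to $\calF$ or has both ends outside $\calF$.
\item[{\rm (I3)}] If $ba\in\calF\setminus M$ and the row $a$ is covered by an edge of a doubled block, then $\ip b{\bar a}=0$.
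\end{description}
\end{lemma}
\begin{proof}
By the choice of $\theta\ge0$, step (S1) keeps $p$ a potential and makes $ba$ tight. It does not change the slacks on $M$ or on $\calF$. It preserves (Min), because at that moment $\calF$ contains all exposed columns and no exposed row.

It remains to examine the eliminations in (S3). There $\bar a\bar c\in M$, and $\ip a{\bar c}=0$ by (Diag). The first elimination subtracts a multiple of $a$ from $\bar a$, and the second subtracts a multiple of $\bar c$ from $c$. Since $\ip a{\bar c}=0$, neither changes $\ip ac$, $\ip{\bar a}{\bar c}$ or $\ip a{\bar c}$. In particular, both are performed at tight edges, so $p$ remains a potential. The second one restores $\ip{\bar a}c=0$. The two nodes belong to no other used block, so (I1) holds.

The first elimination establishes (I3) for $ba$. The column $c$ is not yet in $\calF$, so changing it affects neither the edges of $\calF$ nor (I3). If $\bar a$ is already in $\calF$, its edges in $\calF$ are $\bar a\bar c$ and the edge to its parent $b'$. By (I3) we have $\ip{b'}a=0$. This value is not affected, and it shows that $\ip{b'}{\bar a}$ is not affected either. Thus (I2) and (I3) hold.
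\end{proof}

Suppose that the search stops in (S1). Then the rows in $\calF$ and the columns outside $\calF$ cover all edges of $\calG$. These vertices are all matched, and each edge of $M$ contains exactly one of them, so there are $k$ of them. Hence $\calG$ has no matching with $k+1$ edges, and $\rank A(t)=\rank\tilde A(t)\le k$.

Suppose that the search stops in (S2). Then $P$ is an augmenting path of tight edges, so $(\calV,M^*,p)$ is a state of size $k+1$ for the lowered weights. Deleting the $\eps$-terms preserves equalities and weak inequalities, and therefore yields a state for the original weights.

For the running time, we store for each row outside $\calF$ an edge of minimum slack from a column in $\calF$. Each value $\ip ab$ is computed on demand in constant time, so the initialization takes $O(\mu\nu)$ time. An iteration takes $O(\mu+\nu)$ time: we select the minimum, update $p$, scan the column $c$, and recompute the stored edge of the single row $\bar a$ whose vector may have changed. There are at most $k+1\le2n$ iterations, and $n(\mu+\nu)\le2\mu\nu$. The total time is thus $O(\mu\nu)$.

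\subsection{Absence of obstructions}
The next proposition completes the proof of Theorem~\ref{thm:search}.

\begin{proposition}\label{prop:key}
The matching $M^*$ output in {\rm (S2)} has no obstruction.
\end{proposition}
\begin{proof}
We use the final labeling and the final potential $p$, with its $\eps$-terms. Define the \emph{level} of a column $b$ as the coefficient of $\eps$ in $p(b)$, and that of a row $a$ as the coefficient of $\eps$ in $-p(a)$. The ends of a tight old edge have the same level. On a tight new edge, the row is one level above the column. The path $P$ traverses each of its new edges from the column to the row. Hence the level never decreases along $P$, and we obtain the following.
\begin{description}
\item[{\rm (L)}] The vertices of $P$ on any one level form a subpath of old edges. If a new edge of $P$ has an end on this level, that end is either a row and the first vertex of the subpath, or a column and the last vertex.
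\end{description}
Note also that all new edges of $M^*$ belong to $P$.

Suppose that $\gamma_0,\dots,\gamma_{s+1}$ is an obstruction of $M^*$, in the notation of Section~\ref{subsec:obstruction}.

\medskip\noindent
\emph{Step 1: the two vertices of each inner node have equal potentials.}
Put $\Delta_i:=p(z_i)-p(y_i)$. We compare each edge given by~\eqref{eq:obstruction} with the tight edge $z_{i-1}y_i\in M^*$ in the same block. From $f_1\ne0$ we get $\Delta_1\ge0$. From $o_i\ne0$ we get $\Delta_i\ge\Delta_{i-1}$ for $2\le i\le s$. From $g_{s+1}\ne0$ we get $\Delta_s\le0$. Therefore $\Delta_1=\dots=\Delta_s=0$. Consequently $y_i$ and $z_i$ have the same level for $1\le i\le s$, and the edges $y_{i-1}z_i$ are tight for $2\le i\le s$.

\medskip\noindent
\emph{Step 2: choosing a level.}
The edges $z_0y_1$ and $z_sy_{s+1}$ are new, because their blocks violate (Diag). Cut the sequence $\gamma_1,\dots,\gamma_s$ at the new edges of $M^*$ into \emph{stretches}. By Step~1, all vertices of a stretch $\gamma_i,\dots,\gamma_j$ have the same level. The distinct vertices $y_i$ and $z_j$ are ends of new edges of $P$, so by (L) one is a row and the other is a column. This holds for every stretch, and each edge between two stretches also joins a row and a column. Hence one of $y_1,z_s$ is a row. Reversing the orientation if necessary, we assume that $y_1$ is a row.

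Let $\gamma_1,\dots,\gamma_j$ be the first stretch. Then $j$ is even, and its nodes are distinct, since a stretch cannot pass through the new edge $z_0y_1$. By (L), the part of $P$ on the level of this stretch is a path $Q$ in $\calG_M$ from $y_1$ to $z_j$. As $Q$ lies between two new edges of $P$, its first and last edges belong to $M$.

\medskip\noindent
\emph{Step 3: comparing two paths.}
The stretch itself contains the path
\[
Q':=(y_1,z_2,y_3,z_4,\dots,y_{j-1},z_j).
\]
Its edges are tight and old, and the edges $z_2y_3,z_4y_5,\dots$ belong to $M^*$. Thus $Q$ and $Q'$ are paths with the same ends in $\calG_M$, which has maximum degree at most two by Lemma~\ref{lem:cycle}. Either they coincide, or they are edge-disjoint and form a cycle $Z$. We also know that $M$ and $M^*$ agree on every edge that lies within this level and outside $Q$, since such an edge is not in $P$.

In the case of a cycle, $M$ and $M^*$ therefore agree on $Q'$, and $Z$ is $M$-alternating. All its edges are tight and old, so $d(Z\setminus M)=p(V(Z))=d(Z\cap M)$. This contradicts Lemma~\ref{lem:cycle}.

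If $Q=Q'$, then its first edge $y_1z_2$ belongs to $M$. The edge $z_1y_2\in M^*$ lies within the level and outside $Q$, so it belongs to $M$ as well. Hence the block $\gamma_1\gamma_2$ is doubled in $M$. Now (I3), applied to $z_0y_1\in\calF\setminus M$, gives $f_1=\ip{z_0}{z_1}=0$. This contradicts~\eqref{eq:obstruction}.
\end{proof}

\section{Restoring (Diag) and (Cycle)}\label{sec:reduce}
We prove Theorem~\ref{thm:reduce}. Let $(\calV,M,p)$ be a state for the original weights such that $M$ has no obstruction. We change neither $p$ nor $V(M)$, so (Min) persists. We eliminate only at tight edges, so $p$ remains a potential, and an edge of $M$ stays tight as long as its entry stays nonzero. The components of $M$ have disjoint node sets and can be treated independently. There are three cases, and each takes time linear in the size of the component.

\subsection{Doubled blocks}\label{subsec:double}
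For a doubled block we have $o_1=m_2\ne0$ and $g_1=g_2$ in~\eqref{eq:block}. Since there is no obstruction, $f_1g_1=f_1g_2=0$. Hence the block is nonsingular.

Any nonsingular doubled block with tight matching edges $ab$ and $\bar a\bar b$ is treated as follows. Perform $\Elim(a,b)$ and $\Elim(b,a)$. This leaves $\ip ab$ unchanged and gives $\ip a{\bar b}=\ip{\bar a}b=0$. By nonsingularity, $\ip{\bar a}{\bar b}\ne0$. So both matching edges survive, and the block satisfies (Diag).

\subsection{Long cycles that violate (Cycle)}
Suppose that a long cycle has halves $C_1,C_2$ with $d(C_1)\ge d(C_2)$, and that all blocks of $C_1$ are nonsingular. Each of these blocks contains two disjoint edges of $\calG$. Together they form a matching $N$ with $V(N)=V(C_1\cup C_2)$, and
\[
d(N)=2d(C_1)\ge d(C_1)+d(C_2)=p(V(N)).
\]
Thus all edges of $N$ are tight. Replace the cycle by $N$, and treat the resulting nonsingular doubled blocks as in Section~\ref{subsec:double}.

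\subsection{Paths, and long cycles that satisfy (Cycle)}
Write the component as $\gamma_0,\dots,\gamma_r$, with $\gamma_r=\gamma_0$ for a cycle. A cycle satisfying (Cycle) has a singular block, since otherwise each half would be lighter than the other. In that case we number the nodes so that $\gamma_0\gamma_1$ is singular. A \emph{sweep} performs $\Elim(z_{i-1},y_i)$ for $i=1,\dots,r$ in this order. Its $i$th step replaces $z_i$ by $z_i-\lambda_iy_i$ for some $\lambda_i\in\F$.

\begin{lemma}\label{lem:sweep}
If the component has no obstruction, then the sweep is well defined, preserves all $m_i$ and $g_i$, and makes all $f_i$ zero.
\end{lemma}
\begin{proof}
No $y_i$ changes, so no $g_i$ does. Let $m_i,f_i,g_i,o_i$ denote the values before the sweep, and put $\lambda_0:=0$. At the start of step $i$,
\[
\ip{z_{i-1}}{y_i}=m_i-\lambda_{i-1}g_i,\qquad \ip{z_{i-1}}{z_i}=f_i-\lambda_{i-1}o_i .
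\]
We show by induction that $\lambda_{i-1}g_i=0$ for $i=1,\dots,r$, and also for $i=r+1$ on a cycle, where $g_{r+1}=g_1$. The case $i=1$ is trivial. If the claim holds up to $i$, then the first $i$ steps are well defined, and
\[
\lambda_l=(f_l-\lambda_{l-1}o_l)/m_l\qquad(1\le l\le i).
\]
So $\lambda_l\ne0$ forces $f_l\ne0$ or $\lambda_{l-1}o_l\ne0$. If $\lambda_i\ne0$, we descend from $l=i$ and find $j$ with $1\le j\le i$ and $f_jo_{j+1}\cdots o_i\ne0$. Then $g_{i+1}=0$, because there is no obstruction. This proves the claim, and hence all $m_i$ are preserved.

Step $i$ makes $\ip{z_{i-1}}{z_i}$ zero. No later step changes these two vectors, except that on a cycle the last step changes $z_r=z_0$. But the block $\gamma_0\gamma_1$ is then singular, and after step~1 we have $\ip{z_0}{y_1}\ne0=\ip{z_0}{z_1}$. This forces $\ip{y_0}{z_1}=0$, so the last step keeps $\ip{z_0}{z_1}=0$.
\end{proof}

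After one sweep all $f_i$ vanish, so there is still no obstruction. Reverse the orientation and sweep again, starting with the singular block in the case of a cycle. The reversal exchanges $f$ and $g$. By Lemma~\ref{lem:sweep}, the second sweep therefore preserves the matching entries and the zeros $f_i$, and makes all $g_i$ zero. Now (Diag) holds. Condition (Cycle) does not depend on the labeling, so it holds too. This completes the proof of Theorem~\ref{thm:reduce}, and hence of Theorem~\ref{thm:main}.

\begin{remark}
Like the algorithm of~\cite{Iwamasa}, ours needs no special treatment of bit-length for the vectors when $\F=\mathbf{Q}$. It inspects only which entries vanish, so vectors may be rescaled freely. Thus $\Elim(u,v)$ may set $\bar v:=(-s_2,s_1)^\top$, where $(s_1,s_2)$ is the coefficient vector of the linear form $\ip u{\cdot}$ at the node of $v$. Each elimination then multiplies an existing vector by one input block or its transpose and rotates the result. There are $O(n^2)$ eliminations in total, so all vectors have polynomial bit-length.
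\end{remark}

\end{document}
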